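# Testing Once: Full Abstraction and Universal Observers for Explicit Resource Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francalanza, DeVries and Hennessy order the processes of πR, a π-calculus with explicit allocation, deallocation and uniqueness types, by an efficiency preorder that may add a new context after every reduction. Their main theorem identifies this preorder with an amortised bisimilarity. We show that its completeness half is false as stated, and repair it by changing one transition rule. We then characterise the preorder obtained when the context is applied only once. The characterisation covers all well-typed processes, exact credits, and arbitrary allocation and deallocation costs, with no image-finiteness hypothesis. For interfaces that we call unmixed, the two preorders coincide and a single test is complete for both. For interfaces of unrestricted channels, this condition is also necessary. In particular, the collapse proved by Fournet and Gonthier for the asynchronous π-calculus fails in πR.

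## 1. Introduction

Francalanza, DeVries and Hennessy [1] developed a behavioural theory for πR, a synchronous π-calculus in which channels are allocated and deallocated by explicit, costed operations. A substructural type system [2] keeps these operations safe. The main theorem of [1] states that a contextual notion of "behaves the same and costs no more" coincides with an amortised bisimilarity. We ask how much of the power of the contextual definition such a theorem needs.

### 1.1 Scenario

Suppose that $P$ is an optimised version of a client $Q$, reusing one reply channel where $Q$ allocates two. Both are used through an interface $\Gamma$, which lists the permissions held by the surrounding program. We want to say that $P$ behaves like $Q$, and that its accumulated cost never exceeds that of $Q$ by more than a credit $n$. There are two standard formulations.

- The *static* preorder, in the style of Milner and Sangiorgi [4], fixes a context $R$ and compares the reductions and barbs of $P\parallel R$ and $Q\parallel R$. It describes linking the client once with a finite program.
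- The *reduction-closed* preorder, in the style of Honda and Yoshida [5], may add more context after every reduction. This is the one used in [1].

The second is contained in the first, so completeness for the first is the stronger result. It is usually proved only for image-finite processes [6], which excludes even a loop that silently accumulates messages. Fournet and Gonthier [3] removed that hypothesis for the untyped asynchronous π-calculus by building a universal context. The natural strengthening of [1] is therefore that both preorders equal bisimilarity, for all processes and at the same credit.

### 1.2 Main Challenges

**Observers forget names.** An observer that spends its last permission for $c$ on an input cannot check whether the name received is $c$. The transition system of [1] makes this distinction, so its completeness theorem fails (Example 4.3). We repair the system and prove full abstraction (Theorem 5.9).

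**A universal context must be typed and must not distort costs.** It has to store arbitrarily many affine permissions, and it needs memory to do so. It also cannot merge two permissions merely because their names turn out to be equal at run time. Section 5.2 addresses these problems.

**Types count.** A unique-after-$i$ permission records the number of outstanding affine permissions, and a finite program can count only boundedly far in its types. We show that this is the only obstruction:

- The static preorder is exactly the intersection of the bisimilarities whose observers use finitely many types (Theorem 5.10).
- If $\Gamma$ is *unmixed* (Definition 3.1), the two preorders coincide, and one test depending only on $\Gamma$ is complete for both (Theorem 5.11).
- If the unrestricted part of $\Gamma$ is mixed, the two preorders differ and no finite set of tests suffices (Theorem 6.3).

### 1.3 Paper Structure

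Section 2 recalls the language, and Section 3 presents the processes that separate the preorders. Section 4 defines the repaired bisimilarity. Section 5 proves the characterisations, and Section 6 proves the separation. Sections 7 and 8 discuss related work and conclude.

## 2. The Language

The calculus and type system are those of [1, 2]. Let $c,d$ range over names, $x,y,z,w$ over variables, and $u,v$ over both. Processes have the forms

$$u!\vec v.P,\quad u?\vec x.P,\quad \mathsf{nil},\quad P\parallel Q,\quad \mathsf{if}\ u=v\ \mathsf{then}\ P\ \mathsf{else}\ Q,\quad \mathsf{rec}\,w.P,\quad w,\quad \mathsf{alloc}\,x.P,\quad \mathsf{free}\,u.P .$$

Parallel composition is associative and commutative with unit $\mathsf{nil}$, and we omit a trailing $\mathsf{nil}$. Reductions $P\to_k P'$ carry a cost $k$ and are closed under parallel composition. Communication, the resolution of a conditional and the unfolding of a recursion cost $0$. The remaining rules are

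$$\mathsf{alloc}\,x.P\to_{\kappa_a}P\{c/x\}\quad(c\text{ new}),\qquad \mathsf{free}\,c.P\to_{\kappa_f}P .$$

The integers $\kappa_a,\kappa_f$ are arbitrary but fixed. The main model of [1] is $(1,-1)$; that paper also suggests $(1,1)$ and $(1,0)$ without characterising them. We write $P\xrightarrow{c!\vec d}P'$ and $P\xrightarrow{c?\vec d}P'$ for the firing of an unguarded prefix.

A type $[\vec S]^a$ has a *payload* $\vec S$ and an *attribute* $a$. The attribute is $\omega$ (unrestricted), $1$ (affine), or $(\bullet,i)$ (unique after $i$ uses). We call the last kind *unique*, call $i$ its *index*, and abbreviate $(\bullet,0)$ to $\bullet$. Types may be recursive and are identified up to unfolding.

Environments are multisets of assumptions $u:T$. The preorder $\Gamma\prec\Gamma'$ is generated by the following *structural rules*:

- *Weakening* discards an assumption.
- *Subtyping* changes $(\bullet,i)$ to $(\bullet,i+1)$ or $\omega$, or changes $\omega$ to $1$.
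- *Revision* changes $[\vec S]^\bullet$ to $[\vec S']^\bullet$.
- *Splitting* replaces $\omega$ by $\omega,\omega$, or $(\bullet,i)$ by $1,(\bullet,i+1)$, keeping the identifier and payload.
- *Joining* is the converse of splitting.

The assumption $u:T-1$ is what remains of $u:T$ after one use. An $\omega$ is unchanged, an affine assumption disappears, and $(\bullet,i+1)$ becomes $(\bullet,i)$. It is undefined for $\bullet$. With $T=[\vec S]^a$, the typing rules are

$$\frac{\Gamma,u{:}T{-}1\vdash P}{\Gamma,u{:}T,\vec v{:}\vec S\vdash u!\vec v.P}\qquad
\frac{\Gamma,u{:}T{-}1,\vec x{:}\vec S\vdash P}{\Gamma,u{:}T\vdash u?\vec x.P}\qquad
\frac{\Gamma_1\vdash P\quad\Gamma_2\vdash Q}{\Gamma_1,\Gamma_2\vdash P\parallel Q}\qquad
\frac{\Gamma\prec\Gamma'\quad\Gamma'\vdash P}{\Gamma\vdash P}$$

$$\frac{\Gamma,x{:}[\vec S]^\bullet\vdash P}{\Gamma\vdash\mathsf{alloc}\,x.P}\qquad
\frac{\Gamma\vdash P}{\Gamma,u{:}[\vec S]^\bullet\vdash\mathsf{free}\,u.P}\qquad
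\frac{u,v\in\operatorname{dom}\Gamma\quad\Gamma\vdash P\quad\Gamma\vdash Q}{\Gamma\vdash\mathsf{if}\ u=v\ \mathsf{then}\ P\ \mathsf{else}\ Q}\qquad
\frac{\Gamma^\omega,w{:}\mathsf{proc}\vdash P}{\Gamma^\omega\vdash\mathsf{rec}\,w.P}$$

together with $\emptyset\vdash\mathsf{nil}$ and $w{:}\mathsf{proc}\vdash w$. Here $\Gamma^\omega$ contains only unrestricted assumptions, and $\mathsf{proc}$ counts as unrestricted. An environment is *consistent* if it is derivable by $\prec$ from one with at most one assumption per name.

A *finite universe* is a set of types

$$\mathbb T=\{[\vec S]^a : \vec S\in O,\ a\in\{\omega,1,(\bullet,0),\dots,(\bullet,K)\}\},$$

with $O$ finite and $K\ge1$, that contains the payload types of its members. We call $K$ its *bound*. A type has finitely many subterms, so every finite set of types lies in a finite universe. A *universe* is either a finite universe or the set of all types.

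We write $\Delta\vdash_{\mathbb T}R$ if there is a derivation whose channel types all lie in $\mathbb T$. A *move* $\Gamma\leadsto_{\mathbb T}\Gamma'$ between environments over $\mathbb T$ applies one structural rule, or adds $c:[\vec S]^\bullet$ for a new name $c$.

**Lemma 2.1 (Consistency).** *An environment is consistent if and only if, for each name, its assumptions have the same payload and either*

- *none is unique, or*
- *exactly one is unique, of index $i$, and the others are at most $i$ affine assumptions.*

*If $c:T,\ c:T'$ is part of a consistent environment over $\mathbb T$, then $T-1$ and $T'-1$ are defined, and $c:T,\ c:T'\leadsto_{\mathbb T}^*c:T-1,\ c:T'-1$.*

*Proof.* The stated condition holds for single assumptions and is preserved by each structural rule. Conversely, every collection of assumptions satisfying it is derivable from $\bullet$. For the last claim, use joining if one of $T,T'$ is unique, and weakening otherwise. ∎

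The *net permission* for a name is $(\bullet,i-m)$ if it has a unique assumption of index $i$ and $m$ affine ones. Otherwise it is $\omega$ if it has an unrestricted assumption, and its collection of affine assumptions if not. The assumptions for a name and its net permission are derivable from each other.

The next lemma is the subject reduction property of [1, 2], with control over the types used.

**Lemma 2.2 (Derivatives).** *Let $\Delta$ be consistent and $\Delta\vdash_{\mathbb T}R$.*

1. *If $R\xrightarrow{c!\vec d}R'$, then $\Delta\leadsto_{\mathbb T}^*\Delta',c:T,\vec d:\vec S$ and $\Delta',c:T-1\vdash_{\mathbb T}R'$, for some $T=[\vec S]^a$.*
2. *If $R=c?\vec x.R_1\parallel R_2$, then $\Delta\leadsto_{\mathbb T}^*\Delta',c:T$ and $\Delta',c:T-1,\vec x:\vec S\vdash_{\mathbb T}R_1\parallel R_2$, for some $T=[\vec S]^a$. The last judgement remains valid when names replace $\vec x$.*
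3. *If $R\to_kR'$, then $\Delta\leadsto_{\mathbb T}^*\Delta'$ for some $\Delta'\vdash_{\mathbb T}R'$.*

*Proof.* Structural rules remain applicable when assumptions are added. We may therefore perform first all the structural steps that precede the typing of the parallel components of $R$. Inverting the rule for the relevant component gives (1) and (2). Substituting names for variables preserves every rule, since environments are multisets.

For (3), a communication is handled by (1), (2) and Lemma 2.1. Allocation adds a new assumption, deallocation discards one, and a conditional selects a premise. For unfolding, replace each assumption $w:\mathsf{proc}$ by a copy of $\Gamma^\omega$, and each axiom for $w$ by the derivation for the recursion. None of these operations leaves $\mathbb T$. ∎

A *configuration* $\Gamma\triangleleft P$ consists of an observer environment and a closed process such that $\Delta\vdash P$ for some $\Delta$ with $\Gamma,\Delta$ consistent. We regard names outside $\operatorname{dom}\Gamma$ as bound. Thus we identify $\Gamma\triangleleft P$ with $\Gamma\triangleleft P\pi$ whenever the permutation $\pi$ fixes $\operatorname{dom}\Gamma$ pointwise. When convenient, allocation returns a name never used before.

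In [1], a configuration also records the set of allocated names. That set always includes the names in use, so it affects only which new name an allocation returns. Changing it, or renaming bound names, preserves barbs and costed reductions up to the same changes, and commutes with adding contexts. The preorders of [1] are therefore independent of it, and we suppress it.

## 3. A Case Study

**Definition 3.1 (Mixed interfaces).** The types *carried* by $\Gamma$ form the least set $\mathcal C$ containing the payload types of every type in $\Gamma$ or $\mathcal C$ whose attribute is not $\bullet$. The environment $\Gamma$ is *mixed* if it carries both $[\vec S]^1$ and $[\vec S]^{(\bullet,j)}$ for some $\vec S$ and some $j\ge1$. Otherwise it is *unmixed*.

The client–server and buffer interfaces of [1] are unmixed when their unspecified value types are built from unrestricted channels. A small mixed interface is $a:[[\,]^1]^\omega,\ b:[[\,]^{(\bullet,1)}]^\omega$.

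### 3.1 A Process that Counts Permissions

Fix a consistent $\Gamma$ whose unrestricted assumptions already carry $T_1=[\vec S]^1$ and $T_2=[\vec S]^{(\bullet,j)}$, with $j\ge1$. Let $e$ be one of its unrestricted channels.

For $T\in\{T_1,T_2\}$ there is a chain of types $V_0,\dots,V_h=T$ with the following properties: $V_0$ is the type of an unrestricted channel $a$ of $\Gamma$, each type is a payload type of its predecessor, and no predecessor has attribute $\bullet$. Define

$$\mathsf{get}_T(y).X\;=\;a?\vec x_1.\,x_1?\vec x_2.\cdots x_{h-1}?\vec x_h.\,X,$$

where $x_i$ is the component of $\vec x_i$ at $V_i$, and $y=x_h$. For the small interface above, these are just $a?y.X$ and $b?y.X$.

An observer can deliver any assumption $c:T$ that it holds to $\mathsf{get}_T$. It allocates all the other names, keeping a usable permission for each intermediate channel. It keeps $\omega$ if that channel is sent at $\omega$ or $1$, and an affine permission if it is sent at a positive index.

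Now put

$$\begin{aligned}
\mathit{Collect}&=\mathsf{rec}\,w.\ \mathit{lock}?().\,\mathsf{get}_{T_1}(y).(\mathit{bag}!y\parallel\mathit{lock}!()\parallel w)\\
\mathit{Close}&=\mathit{lock}?().\,\mathit{bag}?x.\,\mathit{ref}!x\\
\mathit{Drain}&=\mathsf{rec}\,w.\ \mathit{ref}?x.\,\mathit{bag}?y.\ \mathsf{if}\ x=y\ \mathsf{then}\ y?\vec z.(\mathit{ref}!x\parallel\mathit{done}!()\parallel w)\ \mathsf{else}\ \mathsf{nil}\\
\mathit{Check}&=\mathit{ref}?x.\,\mathsf{get}_{T_2}(y).\ \mathsf{if}\ x=y\ \mathsf{then}\ \mathit{Emit}\ \mathsf{else}\ \mathsf{nil}\\
\mathit{Emit}&=\mathsf{rec}\,w.\ \mathit{done}?().\,\mathit{fuel}?().\,\mathsf{alloc}\,\vec z.\ e!\vec z.\,w\\
A&=\mathit{lock}!()\parallel\mathit{Collect}\parallel\mathit{Close}\parallel\mathit{Drain}\parallel\mathit{Check}.
\end{aligned}$$

The process $A$ collects affine copies of a name and spends all but one of them. It then waits for a unique permission for the same name. If this arrives, it makes one output for each copy spent, as long as its fuel lasts.

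### 3.2 Two Supplies of Fuel

Let $F_m$ be $m$ parallel copies of $\mathit{fuel}!()$, and let $F_\infty=\mathsf{rec}\,w.\,\mathit{fuel}!().w$. Define

$$\begin{aligned}
G&=\mathsf{rec}\,w.\ \mathit{gen}?().(\mathit{fuel}!()\parallel\mathit{gen}!()\parallel w),\\
Q_\star&=\mathit{gen}!()\parallel G\parallel\mathit{gen}?().A,\\
P_\star&=Q_\star\parallel\mathit{gen}?().(A\parallel F_\infty).
\end{aligned}$$

Thus $Q_\star$ chooses an arbitrary finite supply before starting $A$, while $P_\star$ may also choose an infinite one. Both form configurations with $\Gamma$. The private channels $\mathit{bag}$ and $\mathit{ref}$ have type $[T_1]^\omega$, and the other private channels have type $[\,]^\omega$.

## 4. A Cost-Based Preorder

### 4.1 Labelled Transition System

Fix a universe $\mathbb T$. Configurations whose observer environment is over $\mathbb T$ have the following transitions, where $T=[\vec S]^a$ and $T-1$ is defined.

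- **Tau.** If $P\to_kP'$, then $\Gamma\triangleleft P\xrightarrow{\tau}_k\Gamma\triangleleft P'$.
- **Env.** If $\Gamma\leadsto_{\mathbb T}\Gamma'$, then $\Gamma\triangleleft P\xrightarrow{\mathsf{env}}_0\Gamma'\triangleleft P$. An allocated name must be new for $P$ too.
- **In.** If $P\xrightarrow{c?\vec d}P'$, then
$$\Gamma,c:T,\vec d:\vec S\triangleleft P\ \xrightarrow{c?\vec d}_0\ \Gamma,c:T-1\triangleleft P'.$$
- **Out.** If $P\xrightarrow{c!\vec d}P'$ and $\pi$ fixes $\operatorname{dom}(\Gamma,c:T-1)$, then
$$\Gamma,c:T\triangleleft P\ \xrightarrow{c!(\vec d\pi)}_0\ \Gamma,c:T-1,\vec d\pi:\vec S\triangleleft P'\pi .$$

By Lemmas 2.1 and 2.2, transitions preserve configurations. In the last two rules, the label and the two environments determine which assumption for $c$ was used.

The repair is in **Out**. In [1], the renaming must fix $c$ even when the action consumes the observer's last permission for it. We have also absorbed the observer's allocations and deallocations into **Env**, since their costs always cancel in a bisimulation.

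### 4.2 Costed Bisimulation

A weak transition $\overset{\hat\mu}{\Longrightarrow}_l$ is a $\mu$-transition surrounded by $\tau$-transitions, with total cost $l$. For $\mu=\tau$ it may be empty. From now on, a *relation* is a set of quadruples $(\Gamma,n,P,Q)$ in which $n\in\mathbb N$ and both $\Gamma\triangleleft P$ and $\Gamma\triangleleft Q$ are configurations.

**Definition 4.1 (Amortised bisimulation).** A relation over $\mathbb T$ is a *$\mathbb T$-bisimulation* if each member $(\Gamma,n,P,Q)$ satisfies the following.

- Each $\Gamma\triangleleft P\xrightarrow{\mu}_k\Gamma'\triangleleft P'$ has an answer $\Gamma\triangleleft Q\overset{\hat\mu}{\Longrightarrow}_l\Gamma'\triangleleft Q'$.
- Each $\Gamma\triangleleft Q\xrightarrow{\mu}_l\Gamma'\triangleleft Q'$ has an answer $\Gamma\triangleleft P\overset{\hat\mu}{\Longrightarrow}_k\Gamma'\triangleleft P'$.

In both cases $(\Gamma',n+l-k,P',Q')$ must belong to the relation. We write $\Gamma\vDash P\precsim^n_{\mathbb T}Q$ for the largest $\mathbb T$-bisimulation, and omit $\mathbb T$ when it is the set of all types.

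In the proofs below we treat challenges from the left. Those from the right are handled by the same arguments with the sides exchanged.

**Lemma 4.2 (Observer moves).** *If $\Gamma\vDash P\precsim^n_{\mathbb T}Q$ and $\Gamma\leadsto_{\mathbb T}^*\Gamma'$, with allocated names new for $P$ and $Q$, then $\Gamma'\vDash P\precsim^n_{\mathbb T}Q$.*

*Proof.* It suffices to treat one move. Given a challenge $\mu$ from $\Gamma'\triangleleft P$, play $\mathsf{env}$ and then $\mu$ from $\Gamma\triangleleft P$. Reductions do not depend on the observer environment. Deleting $\mathsf{env}$ from the combined answer therefore gives an answer from $\Gamma'\triangleleft Q$ with the same cost and target. ∎

**Example 4.3 (The original bisimilarity is incomplete).** Let $T=\mu X.[X]^1$ and $\Gamma=c:[T]^1$. Consider $c!c$ and $c!d$, where $d\ne c$. Both form configurations with $\Gamma$.

In the transition system of [1], the first has an action $c!c$. The second has no silent transitions and cannot match this action, because renamings must fix $c$. So they are not bisimilar there at any credit.

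However, $\Gamma\vDash c!c\precsim^0c!d$. Moves cannot duplicate the affine assumption for $c$. If it is discarded, neither process can act. If it is used, **Out** permits $c$ and $d$ to be exchanged, and both residuals are $\mathsf{nil}$.

By Corollary 5.3 below, the two processes are related by the contextual preorder of [1]. This refutes the completeness theorem of [1, §5.2]. The gap is in the definability of outputs: the test proposed there for an affine $c$ cannot tell $c$ from a new name.

### 4.3 Unmixed Interfaces

**Proposition 4.4 (One universe suffices).** *Let $\Gamma$ be unmixed, and let $\mathbb T$ be a finite universe containing its types. Then $\Gamma\vDash P\precsim^n_{\mathbb T}Q$ implies $\Gamma\vDash P\precsim^nQ$.*

*Proof.* Let $K$ be the bound of $\mathbb T$ and $\mathcal C$ the set of types carried by $\Gamma$. Call $\vec S$ *shared* if $[\vec S]^a$ is in $\Gamma$ or $\mathcal C$ for some $a\neq\bullet$. The components of a shared tuple lie in $\mathcal C$.

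For an arbitrary consistent $\Theta$, define an environment $\Theta^\circ$ over $\mathbb T$ name by name. For a name with payload $\vec S$:

- omit it if its net permission is $\bullet$ or $\vec S$ is not shared;
- otherwise, replace a net permission $(\bullet,i)$ by $\omega$ if $[\vec S]^1\in\mathcal C$, and by $(\bullet,\min(i,K))$ if not;
- keep any other net permission.

Consider the quadruples $(\Theta,n,P,Q)$ such that $\Theta^\circ\vDash P\precsim^n_{\mathbb T}Q$ and the omitted names occur in neither process. For names of net permission $\bullet$, the latter condition follows from Lemma 2.1. The given quadruple is included, by Lemma 4.2. We show that this relation is a bisimulation, choosing bound names apart from omitted ones.

Silent transitions are immediate. For a move $\Theta\leadsto\Theta'$, it suffices by Lemma 4.2 to check $\Theta^\circ\leadsto^*_{\mathbb T}\Theta'^\circ$. A new or omitted name occurs in neither process, so it can be allocated if $\Theta'^\circ$ needs it. For any other name, the payload is unchanged and the net permission can only weaken. The translation preserves this ordering.

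Now consider an input or output on $c$. Since $c$ occurs in the process, it is not omitted, and the transmitted types lie in $\mathcal C$. An omitted name sent by the observer has net permission $\bullet$, because an unshared tuple can be transmitted only at $\bullet$. The bounded observer first allocates all such names. It then reproduces the action as follows, for each name $u$ involved, with payload $\vec S$.

1. *$\Theta$ has no unique assumption for $u$, or sends that assumption.* A sent unique assumption has index $j\le K$. If $j\geq1$, then $[\vec S]^1\notin\mathcal C$, since $\Gamma$ is unmixed. So in either case the bounded observer holds the true net permission. It derives the assumptions of $\Theta$ for $u$ within $\mathbb T$ and copies the action.

2. *$\Theta$ keeps a unique assumption for $u$, and $[\vec S]^1\in\mathcal C$.* By consistency, only affine assumptions for $u$ are transmitted. The bounded observer has $\omega$, or derives it from $\bullet$. This supplies any affine copies and can serve as the subject.

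3. *$\Theta$ keeps a unique assumption for $u$, and $[\vec S]^1\notin\mathcal C$.* Then $u$ is not transmitted, so $u=c$, with net index $i\ge1$. The bounded observer uses $(\bullet,\min(i,K))$. The new net index $i'$ is at least $i-1$, so $\min(i,K)-1\le\min(i',K)$.

In each case, structural rules within $\mathbb T$ then yield the translation of the target $\Theta'$. Also, $c$ remains known to one observer exactly when it remains known to the other, so the same renamings are available in **Out**.

The answer supplied by $\precsim_{\mathbb T}$ is therefore also an answer under $\Theta$, at the same cost. A name omitted from $\Theta'^\circ$ either has net permission $\bullet$, or was already omitted and was not sent. So it occurs in neither residual, and Lemma 4.2 completes the proof. ∎

## 5. Characterisation

A configuration $\Gamma\triangleleft P$ has the *barb* $\Downarrow c$ if $c\in\operatorname{dom}\Gamma$ and $P$ can reduce to a process with an unguarded output on $c$.

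A relation is a *barbed bisimulation* if related configurations have the same barbs and Definition 4.1 holds for $\mu=\tau$. These are the barb-preserving, cost-improving relations of [1].

**Definition 5.1 (Contextual preorders).** A *test* for $\Gamma$ is a pair $(\Gamma',R)$ such that $\Gamma,\Gamma_0\prec\Gamma',\Delta$ and $\Delta\vdash R$, where $\Gamma_0$ gives attribute $\bullet$ to distinct new names. The pair $(P,Q)$ *passes* this test with credit $n$ if $(\Gamma',n,P\parallel R,Q\parallel R)$ belongs to a barbed bisimulation.

- The *static preorder* $\Gamma\vDash P\sqsubseteq^n_{\rm st}Q$ holds if $(P,Q)$ passes every test for $\Gamma$ with credit $n$.
- The *reduction-closed preorder* $\sqsubseteq_{\rm rc}$ is the largest barbed bisimulation that, with $(\Gamma,n,P,Q)$, contains $(\Gamma',n,P\parallel R,Q\parallel R)$ for every test $(\Gamma',R)$ for $\Gamma$.

The second is the preorder of [1], with its two contextuality clauses combined. Clearly $\sqsubseteq^n_{\rm rc}$ implies $\sqsubseteq^n_{\rm st}$.

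### 5.1 Soundness

**Lemma 5.2 (Composition).** *The quadruples $(\Gamma,n,P\parallel R,Q\parallel R)$ for which some $\Delta$ satisfies $\Gamma,\Delta\vDash P\precsim^n_{\mathbb T}Q$ and $\Delta\vdash_{\mathbb T}R$ form a barbed bisimulation.*

*Proof.* There are four kinds of reduction of $P\parallel R$.

1. *$P$ reduces.* Use the answer of $Q$, leaving $R$ unchanged.

2. *$R$ reduces.* Perform the same reduction beside $Q$. The costs cancel, and Lemmas 2.2(3) and 4.2 show that the results are related.

3. *$R$ sends to $P$.* Use Lemmas 2.2(1) and 4.2 to expose the required assumptions. The resulting **In** transition has an answer, which composes with the same output of $R$.

4. *$P$ sends $\vec d$ to $R$.* Use Lemmas 2.2(2) and 4.2, and then **Out** with the identity permutation. In the answer, $Q$ sends some $\vec e$, where $\vec e\pi=\vec d$ and $\pi$ fixes $\operatorname{dom}(\Gamma,\Delta',c:T-1)$. This set contains $\operatorname{dom}\Gamma$ and every name in the residual of $R$ before substitution. So $Q\parallel R$ can perform the communication, and renaming bound names by $\pi$ gives the required result.

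Since reductions are matched, it remains to consider an unguarded output on $c\in\operatorname{dom}\Gamma$. If it belongs to $R$, both sides have it. If it belongs to $P$, Lemma 2.1 shows that **Out** applies, and the answer gives the barb for $Q\parallel R$. ∎

**Corollary 5.3 (Soundness).**

1. *$\Gamma\vDash P\precsim^nQ$ implies $\Gamma\vDash P\sqsubseteq^n_{\rm rc}Q$.*
2. *For each test for $\Gamma$ there is a finite universe $\mathbb T$ such that $\Gamma\vDash P\precsim^n_{\mathbb T}Q$ implies that $(P,Q)$ passes the test with credit $n$. Any larger universe also has this property.*

*Proof.* For the universe of all types, the relation of Lemma 5.2 is closed under tests by Lemma 4.2. Taking $R=\mathsf{nil}$ gives (1). For (2), choose $\mathbb T$ to contain the types in the two finite derivations that justify the test, and apply Lemmas 4.2 and 5.2. ∎

### 5.2 A Universal Observer

Fix a finite universe $\mathbb T$. Following the strategy of Fournet and Gonthier [3], we build an interpreter that stores the observer's names, chooses actions, and reveals its choices through finitely many barbs. The interpreter itself may use types outside $\mathbb T$.

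**The store.** There are three stacks $(T,0),(T,1),(T,2)$ for each $T\in\mathbb T$. A *store* $\sigma$ assigns a finite list of names to each. Its environment $\operatorname{env}(\sigma)$ contains $d:T$ for each occurrence of $d$ in a stack of type $T$.

Let $L_T=\mu X.[T,X]^\omega$. A stack $\kappa$ of type $T$ has a channel $\mathit{top}_\kappa:[L_T]^\omega$, and its contents $d_1\dots d_m$ are represented by

$$\mathit{top}_\kappa!p_1\parallel p_1!(d_1,p_2)\parallel\dots\parallel p_m!(d_m,p_{m+1}).$$

Its operations are

$$\begin{aligned}
\mathsf{pop}_\kappa(x).X&=\mathit{top}_\kappa?p.\ p?(x,q).(\mathit{top}_\kappa!q\parallel X),\\
\mathsf{push}_\kappa(x).X&=\mathit{top}_\kappa?p.\ \mathsf{alloc}\,q.(q!(x,p)\parallel\mathit{top}_\kappa!q\parallel X).
\end{aligned}$$

A pop gives $X$ the assumption $x:T$, and a push consumes it. The subscript $T$ abbreviates $(T,0)$. Operations on tuples are performed componentwise, and $\mathsf{push}_{T-1}$ does nothing when $T$ is affine.

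**Instructions.** Each instruction $\iota$ has code $C_\iota[X]$ with continuation $X$. There is one instruction for each instance, within $\mathbb T$, of the following schemes.

| Instruction | Code |
|---|---|
| **move** from $(T,j)$ to $(T,j')$ | $\mathsf{pop}_{T,j}(x).\mathsf{push}_{T,j'}(x).X$ |
| **cast**, for a weakening, subtyping, revision or splitting of $T$ into $T_1,\dots,T_m$ | $\mathsf{pop}_T(x).\mathsf{push}_{T_1}(x)\cdots\mathsf{push}_{T_m}(x).X$ |
| **new** at $T=[\vec S]^\bullet$ | $\mathsf{alloc}\,x.\mathsf{push}_T(x).X$ |
| **send** at $T=[\vec S]^a$, $a\ne\bullet$ | $\mathsf{pop}_T(x).\mathsf{pop}_{\vec S}(\vec y).\,x!\vec y.\,\mathsf{push}_{T-1}(x).X$ |
| **receive** at $T=[\vec S]^a$, $a\ne\bullet$ | $\mathsf{pop}_T(x).\,x?\vec y.\,\mathsf{push}_{T-1}(x).\mathsf{push}_{\vec S}(\vec y).X$ |
| **same** at $T,T'$ | $\mathsf{pop}_T(x).\mathsf{pop}_{T'}(y).\ \mathsf{if}\ x=y\ \mathsf{then}\ \mathsf{push}_{T'}(y).\mathsf{push}_T(x).X\ \mathsf{else}\ \mathsf{nil}$ |
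| **join** at $T=[\vec S]^{(\bullet,i+1)}$ | $\mathsf{pop}_{[\vec S]^1}(x).\mathsf{pop}_T(y).\mathsf{alloc}\,\vec z.\big(x!\vec z.\mathit{ack}!()\parallel y?\vec z'.\mathit{ack}?().\mathsf{push}_{T-1}(y).X\big)$ |

The joining rule does not apply to distinct variables, so **join** obtains its effect by a communication. Its dummy values are typable because $\bullet$ can be converted to any attribute.

Using **move**, any entries can be brought to the tops of the stacks numbered $0$, in any order. Put everything on stack $1$, shuttle between stacks $1$ and $2$ to uncover each wanted entry, and move that entry to stack $0$. The required moves depend only on positions, not on names.

**Control.** Triples $\vec a$ are indexed modulo $3$. There is a *flag* channel $f_\iota$ for each instruction, and a further flag $f_0$. Define

$$\begin{aligned}
\mathit{Rung}(\vec b,\vec a)&=\textstyle\prod_j\big(b_j?().a_{j+1}!()\parallel b_j?().a_{j+2}!()\big)\\
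\mathit{Tick}(\vec a)&=\mathsf{alloc}\,\vec b.\big(\mathit{Rung}(\vec b,\vec a)\parallel\mathit{busy}?(g,\vec y).\mathit{idle}!\vec b\big)\\
\mathit{Server}_\iota&=\mathsf{rec}\,w.\ \mathit{idle}?\vec a.\big(w\parallel\mathit{busy}!(f_\iota,\vec a)\parallel C_\iota[\mathit{Tick}(\vec a)]\big)\\
\mathit{Halt}(g,\vec a)&=g!()\parallel\mathsf{alloc}\,z.\big(z!()\parallel\textstyle\prod_j z?().a_j!()\big)\\
\mathit{Abort}&=\mathit{idle}?\vec a.\mathit{Halt}(f_0,\vec a)\parallel\mathit{busy}?(g,\vec a).\mathit{Halt}(g,\vec a).
\end{aligned}$$

An *observer in round $r$ holding $\sigma$* is a process

$$U=\mathit{idle}!\vec a^{\,r}\parallel\mathit{Abort}\parallel\prod_{q<r}\mathit{Rung}(\vec a^{\,q+1},\vec a^{\,q})\parallel\mathit{Store}(\sigma)\parallel\prod_\iota\mathit{Server}_\iota .$$

Here $\mathit{Store}(\sigma)$ represents the stacks, and each server may have been unfolded once.

Let $\Xi$ be the environment giving unrestricted types to $\mathit{idle}$, $\mathit{busy}$, $\mathit{ack}$, the flags, $\vec a^{\,0}$ and the channels $\mathit{top}_\kappa$. The flags, $\mathit{ack}$ and the $a^q_j$ have type $[\,]^\omega$, which determines the types of $\mathit{idle}$ and $\mathit{busy}$. We call the names in $\Xi$, the stack cells and the $a^q_j$ *private*. They are distinct, occur neither in $\sigma$ nor in the tested process, and are never sent to that process.

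Every server is typable under $\Xi$, since its other permissions are bound inside the recursion. The stored messages consume exactly $\operatorname{env}(\sigma)$. Thus, for $r=0$ and $\operatorname{env}(\sigma)=\Gamma$, the pair $(\Xi,U)$ is a test for $\Gamma$. Fix one such test and call it $\mathcal U_{\Gamma,\mathbb T}$.

**Phases.** Every reduct of $P\parallel U$ is in exactly one of the following phases:

- $\mathrm{idle}(r)$: the message $\mathit{idle}!\vec a^{\,r}$ is present.
- $\mathrm{busy}(r,\iota)$: the message $\mathit{busy}!(f_\iota,\vec a^{\,r})$ is present.
- $\mathrm{halt}(r,f)$: $\mathit{Halt}(f,\vec a^{\,r})$ has started but has not communicated on $z$.
- $\mathrm{node}(r,j)$: the message $a^r_j!()$ is present.

We call $r$ the *round* of the phase. The only changes of phase are

$$\mathrm{idle}(r)\to\mathrm{busy}(r,\iota)\to\mathrm{idle}(r+1),\qquad
\mathrm{idle}(r)\to\mathrm{halt}(r,f_0),\qquad
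\mathrm{busy}(r,\iota)\to\mathrm{halt}(r,f_\iota),$$

$$\mathrm{halt}(r,f)\to\mathrm{node}(r,j),\qquad
\mathrm{node}(r+1,j)\to\mathrm{node}(r,j\pm1).$$

All of them except $\mathrm{busy}\to\mathrm{idle}$ are always possible, whatever $P$ does. That exception requires the instruction to finish. A finished instruction leaves an observer in round $r+1$, and has made a number of allocations that depends only on $\iota$. The observer never deallocates.

**Lemma 5.4 (Phases are observable).** *Let $X,Y$ be reducts of such systems, related at $\Xi$ in either order by a barbed bisimulation. If $X$ is in $\mathrm{idle}(r)$, so is $Y$. If $X$ is in $\mathrm{busy}(r,\iota)$, then $Y$ is in $\mathrm{busy}(r,\iota)$ or $\mathrm{halt}(r,f_\iota)$.*

*Proof.* Let $\Diamond\varphi$ mean that some reduct satisfies $\varphi$. Related processes satisfy the same formulas built from barbs, Boolean connectives and $\Diamond$. Define

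$$\alpha_{0,j}={\Downarrow}a^0_j,\qquad
\alpha_{q+1,j}=\Diamond(\alpha_{q,j+1}\wedge\alpha_{q,j+2}\wedge\neg\alpha_{q,j}),\qquad
\zeta_r=\bigwedge_j(\alpha_{r,j}\wedge\neg\alpha_{r+1,j}).$$

From $\mathrm{halt}(r,f)$, the reachable nodes are all those of rounds at most $r$. From $\mathrm{node}(r,i)$, they are the node itself, the two nodes $\mathrm{node}(r-1,j)$ with $j\neq i$, and all nodes of rounds at most $r-2$. An idle or busy state reaches nodes only through a halt phase.

Consequently, a state reaches $\mathrm{node}(q,j+1)$ and $\mathrm{node}(q,j+2)$ but not $\mathrm{node}(q,j)$ exactly when it is in $\mathrm{node}(q+1,j)$. By induction on $q$, the formula $\alpha_{q,j}$ holds exactly when $\mathrm{node}(q,j)$ is reachable.

It follows that no node state satisfies any $\zeta_r$. Any other state satisfies $\zeta_r$ exactly when $r$ is the greatest round in which it can halt. So the round of an idle, busy or halt state is the least $r$ for which it satisfies $\Diamond\zeta_r$. Hence $Y$ is such a state, in the same round as $X$.

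Finally, consider the flags $f$ for which $\Diamond(\zeta_r\wedge{\Downarrow}f)$ holds. In $\mathrm{idle}(r)$ these are all the flags, and there are at least two. In $\mathrm{halt}(r,f)$ there is only $f$. In $\mathrm{busy}(r,\iota)$ there is only $f_\iota$, because a state that can finish the instruction does not satisfy $\zeta_r$. Both claims follow. ∎

Fix a barbed bisimulation $\mathcal B$. Write $(\sigma,P)\asymp^n(\sigma',Q)$ if corresponding stacks of $\sigma$ and $\sigma'$ have equal lengths and

$$(\Xi,\ n,\ P\parallel U,\ Q\parallel U')\in\mathcal B$$

for observers $U,U'$ in the same round, holding $\sigma,\sigma'$ respectively.

**Lemma 5.5 (Lockstep).** *Suppose $(\sigma,P)\asymp^n(\sigma',Q)$.*

1. *If $P\to_kP'$, then $Q$ reduces at some total cost $l$ to a $Q'$ with $(\sigma,P')\asymp^{n+l-k}(\sigma',Q')$.*
2. *Suppose the left observer can complete $\iota$, reaching $(\sigma_1,P')$, without any reduction internal to $P$. Then the right observer can complete exactly one instruction, also $\iota$, reaching $(\sigma_1',Q')$ with $(\sigma_1,P')\asymp^{n+l}(\sigma'_1,Q')$. Here $l$ is the cost of the reductions internal to $Q$.*

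*The corresponding statements hold for challenges from the right.*

*Proof.* In (1), the answer stays in $\mathrm{idle}(r)$ by Lemma 5.4. So the observer can only have unfolded servers, at no cost.

For (2), first challenge by entering $\mathrm{busy}(r,\iota)$. The answer is in that phase or in $\mathrm{halt}(r,f_\iota)$. Next challenge by finishing the instruction. The answer must now reach $\mathrm{idle}(r+1)$, so it had not halted and has completed exactly $\iota$. The two observers have made equally many allocations, whose costs cancel. They have also changed the stack lengths in the same way. ∎

**Lemma 5.6 (Names).** *If $(\sigma,P)\asymp^n(\sigma',Q)$, then $\sigma'\pi=\sigma$ for some permutation $\pi$ fixing $\operatorname{dom}\Xi$.*

*Proof.* If two positions of $\sigma$ hold the same name, the left observer can move them to the top and complete **same**. By Lemma 5.5, so can the right observer. The converse is symmetric. Hence the positional correspondence between the names in the two stores is a bijection. ∎

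A difficulty remains with **join**: its two prefixes might both communicate with the tested process instead of with each other. We exclude this by counting.

A *$c$-run* of $P$ consists of reductions, outputs on $c$, and inputs on $c$ of distinct names that differ from $c$ and are new to the current process. Let $\rho_c(P)$ be the supremum of the number of inputs and outputs in a $c$-run.

**Lemma 5.7 (Rank).** *Suppose $(\sigma,P)\asymp^n(\sigma',Q)$, and some position holds $c$ at a unique type in both stores. If $\operatorname{env}(\sigma)\triangleleft P$ is a configuration, then $\rho_c(P)$ is finite and $\rho_c(P)\le\rho_c(Q)$. The same holds with the sides exchanged.*

*Proof.* Let the index be $h$. Follow a $c$-run of $P$ in the transition system, always using this assumption as the subject and allocating the names to be sent. Each input or output lowers the index by one. At index $0$, consistency implies that $c$ no longer occurs in the process. So the whole run can be followed, and it has at most $h$ inputs and outputs.

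The left observer realises this run using **move**, **new**, **cast**, **send** and **receive**. By Lemma 5.5, the right observer completes the same instructions. They drive $Q$ along a $c$-run with equally many inputs and outputs. ∎

**Lemma 5.8 (Transfer).** *The quadruples $(\operatorname{env}(\sigma),n,P,Q)$ such that $(\sigma,P)\asymp^n(\sigma,Q)$, and both processes form configurations with $\operatorname{env}(\sigma)$, are a $\mathbb T$-bisimulation.*

*Proof.* Silent challenges are covered by Lemma 5.5(1). For any other challenge, first arrange the operands using **move**, and then run the instruction specified below. During the moves, $Q$ makes only internal reductions, which become part of its weak answer. Lemma 5.5 gives the required credit in every case.

*Moves other than joining at a unique type.* Use **cast** or **new**. Joining two unrestricted assumptions is just weakening. The observer does not communicate with $Q$, and we may take a newly allocated name to be the same on both sides.

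*Input.* Use **send**. The right observer has no input on a stored name during this instruction. To finish, it must send the same names to $Q$ on the same channel.

*Output of $\vec d$ on $c$.* We may take the permutation in the challenge to be the identity, since any other can afterwards be applied to both sides. Use **receive**. On the right, $Q$ must output some $\vec e$ on $c$. The resulting stores agree except at the newly received entries.

Lemma 5.6 gives a permutation $\pi$ that maps $\vec e$ to $\vec d$ and fixes every retained entry. This is exactly the condition in **Out**. Renaming the right-hand system by $\pi$ gives the required answer and makes the stores equal.

*Joining $c:[\vec S]^1$ with $c:[\vec S]^{(\bullet,i+1)}$.* Use **join**, letting its two prefixes communicate with each other. This leaves $P$ unchanged. Let $Q'$ be the resulting process on the right.

Because of $\mathit{ack}$, both prefixes must have fired on the right. Either they met each other, or both communicated with $Q$. In the latter case, $Q$ reached $Q'$ by a $c$-run containing two visible actions. Apply Lemma 5.7 from the left after the join, and from the right before it. This gives

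$$\rho_c(Q)\ \ge\ \rho_c(Q')+2\ \ge\ \rho_c(P)+2\ \ge\ \rho_c(Q)+2,$$

which is impossible because $\rho_c(Q)$ is finite. So the prefixes met each other, and $Q$ made only internal reductions, as required. ∎

### 5.3 Full Abstraction

Throughout this subsection, $\Gamma\triangleleft P$ and $\Gamma\triangleleft Q$ are arbitrary configurations and $n\in\mathbb N$.

**Theorem 5.9 (Reduction-closed preorder).** *$\Gamma\vDash P\sqsubseteq^n_{\rm rc}Q$ if and only if $\Gamma\vDash P\precsim^nQ$.*

*Proof.* Soundness is Corollary 5.3(1). For completeness, take $\mathcal B={\sqsubseteq_{\rm rc}}$ and form the union, over all finite universes, of the relations in Lemma 5.8. By closure under the tests $\mathcal U_{\Gamma,\mathbb T}$, this union contains $\sqsubseteq_{\rm rc}$.

Consider a member arising from $\mathbb T$, and a challenge using arbitrary types. The challenge lies in some finite universe $\mathbb T'\supseteq\mathbb T$. Add the missing servers and empty stacks to both observers. This is a test for $\Xi$, since it needs only new names and copies of unrestricted assumptions. The enlarged systems are therefore still related, and now contain observers for $\mathbb T'$. Lemma 5.8 supplies the answer. ∎

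**Theorem 5.10 (Static preorder).** *The following are equivalent, where $\mathbb T$ ranges over the finite universes containing the types of $\Gamma$:*

1. *$\Gamma\vDash P\sqsubseteq^n_{\rm st}Q$.*
2. *$(P,Q)$ passes every $\mathcal U_{\Gamma,\mathbb T}$ with credit $n$.*
3. *$\Gamma\vDash P\precsim^n_{\mathbb T}Q$ for every $\mathbb T$.*

*Proof.* (1) implies (2) by definition. (2) implies (3) by Lemma 5.8, and (3) implies (1) by Corollary 5.3(2). ∎

**Theorem 5.11 (A single test).** *Let $\Gamma$ be unmixed. Fix a finite universe $\mathbb T$ containing its types, and put $\mathcal U_\Gamma=\mathcal U_{\Gamma,\mathbb T}$. The following are equivalent:*

1. *$(P,Q)$ passes $\mathcal U_\Gamma$ with credit $n$.*
2. *$\Gamma\vDash P\precsim^nQ$.*
3. *$\Gamma\vDash P\sqsubseteq^n_{\rm rc}Q$.*
4. *$\Gamma\vDash P\sqsubseteq^n_{\rm st}Q$.*

*Proof.* Lemma 5.8 and Proposition 4.4 show that (1) implies (2). Corollary 5.3 shows that (2) implies (3). The implications from (3) to (4) and from (4) to (1) hold by definition. ∎

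**Corollary 5.12 (Uniform credit).** *Let $\Gamma$ be unmixed. If $(P,Q)$ passes each test with some credit, possibly depending on the test, then one credit suffices for all tests, and also for $\sqsubseteq_{\rm rc}$.*

*Proof.* Take the credit for $\mathcal U_\Gamma$. ∎

## 6. Revisiting the Case Study

Let $\Gamma$, $A$, $P_\star$ and $Q_\star$ be as in Section 3.

### 6.1 Bounded Observers

**Lemma 6.1.** *Let $\mathbb T$ be a finite universe with bound $K$ containing the types of $\Gamma$. In any run over $\mathbb T$, with any supply of fuel, $A$ consumes fewer than $K$ messages on $\mathit{fuel}$. Consequently,*

$$\Gamma\vDash A\parallel F_\infty\precsim^0_{\mathbb T}A\parallel F_K
\qquad\text{and}\qquad
\Gamma\vDash P_\star\precsim^0_{\mathbb T}Q_\star .$$

*Proof.* Fuel is consumed only after the comparison in $\mathit{Check}$ succeeds, say for the name $c$. By then $\mathit{Drain}$ has stopped, having completed some number $m$ of iterations. At most $m$ fuel messages can be consumed.

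Consider the moment when $\mathit{Close}$ took the lock. Nothing is added to $\mathit{bag}$ afterwards, so at least $m+1$ messages $\mathit{bag}!c$ were present. Later, the observer delivered a unique assumption for $c$ to $\mathit{Check}$.

The observer cannot have acquired this assumption in between. The process contained $c$ throughout, so $c$ could not be allocated. The process made no visible output. Finally, structural rules cannot produce a unique assumption from non-unique ones.

Thus, when the lock was taken, the observer held a unique assumption for $c$ of some index $i\le K$. By Lemma 2.1, the process had at most $i$ assumptions for $c$, all affine. Each message needs one, so $m+1\le K$.

It follows that two supplies capable of serving $K$ requests are interchangeable. Each step of $A$ can be copied at the same cost, and an unfolding of a supply can be answered by doing nothing. This proves the first relation.

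For the second, each side copies the other, unless $P_\star$ selects $A\parallel F_\infty$. In that case, $Q_\star$ runs $G$ another $K$ times, at no cost, and starts $A$. All remaining inputs on $\mathit{gen}$ are permanently blocked, and both supplies can serve $K$ requests. The preceding argument applies. ∎

### 6.2 Unbounded Observers

Let $p(X)$ be the supremum of the number of output actions in runs of $\Gamma\triangleleft X$, with all types allowed. Bisimilar configurations have the same value of $p$.

**Lemma 6.2.** *For $m\in\mathbb N\cup\{\infty\}$ we have $p(A\parallel F_m)=m$. Every reduct of $A\parallel F_\infty$ has $p$ equal to $0$ or $\infty$.*

*Proof.* Each output needs fuel, so $p(A\parallel F_m)\le m$. For a finite $h\le m$, the observer allocates $c$ and delivers $h+1$ affine copies to $\mathit{Collect}$, retaining index $h+1$. After $\mathit{Close}$, it serves $h$ inputs of $\mathit{Drain}$ with newly allocated values, which lowers its index to $1$. It converts this permission to $T_2$ and delivers it to $\mathit{Check}$. The process can now make $h$ outputs.

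Without the observer, $A\parallel F_\infty$ can only unfold recursions and give the lock to $\mathit{Collect}$ or $\mathit{Close}$. If $\mathit{Close}$ takes it, the bag remains empty and $p=0$. Otherwise all the runs just described remain available. ∎

**Theorem 6.3 (Separation).** *Suppose that the unrestricted part of the consistent environment $\Gamma$ is mixed. Then, for all costs $\kappa_a,\kappa_f$:*

1. *$\Gamma\vDash P_\star\sqsubseteq^0_{\rm st}Q_\star$, but $\Gamma\vDash P_\star\sqsubseteq^n_{\rm rc}Q_\star$ fails for every $n$.*
2. *No finite set of tests characterises $\sqsubseteq_{\rm st}$ at $\Gamma$.*

*Proof.* The static relation in (1) follows from Lemma 6.1 and Theorem 5.10.

Suppose the reduction-closed relation held. By Theorem 5.9, the processes would be bisimilar. Let $P_\star$ select $A\parallel F_\infty$, reaching $X$. The answer $Y$ of $Q_\star$ must have $p(Y)=\infty$. So $Y$ has not yet started $A$, since that would leave it with finitely much fuel.

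Now let $Y$ run $G$ once more and start $A$. The result has $0<p<\infty$. By Lemma 6.2, no reduct of $X$ can match it, a contradiction.

For (2), Corollary 5.3(2) gives one finite universe, with bound $K$, that serves for all the given tests. By Lemma 6.1, the pair $(A\parallel F_\infty,\ A\parallel F_K)$ passes them with credit $0$. But only the first process has a run with $K+1$ outputs, and that run lies in some finite universe. By Theorem 5.10, the pair is not statically related at any credit. ∎

**Corollary 6.4 (Dichotomy).** *For a consistent environment $\Gamma$ of unrestricted assumptions, the following are equivalent:*

1. *$\Gamma$ is unmixed.*
2. *The static and reduction-closed preorders coincide at $\Gamma$.*
3. *A single test characterises the static preorder at $\Gamma$.*

*Proof.* Combine Theorems 5.11 and 6.3. ∎

## 7. Related Work

The calculus and its type system come from [2]. The reduction-closed preorder, the transition system based on permission transfer, and the outline of the soundness argument come from [1]. Amortised bisimulation is due to Kiehn and Arun-Kumar [8]. Hennessy [9] gives a reduction-closed contextual characterisation for a calculus with priced channels. Transitions indexed by an observer's type environment follow Hennessy and Rathke [7].

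Static barbed equivalence originates with Milner and Sangiorgi [4], and reduction-closed equivalence with Honda and Yoshida [5]. The usual completeness proof for the former uses finite approximants and assumes image-finiteness [6]. That assumption also appears in recent applications such as [10].

The closest technical precedent is the work of Fournet and Gonthier [3]. They prove that the two approaches agree for the asynchronous π-calculus, and that they agree with labelled bisimilarity when name matching is available. Two ideas in Section 5.2 are theirs: using an interpreter as a universal context, and exposing unbounded information through nested internal choices over finitely many barbs. Our additions are the typed store, the exact cancellation of the interpreter's costs, the rank argument for joining permissions, and the analysis of finite universes. Theorem 6.3 shows that their conclusion does not extend to all of πR.

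Hirschkoff and Prebet [11] study deallocation in a π-calculus of locks. They prove a typed bisimilarity sound for a contextual equivalence, without costs.

## 8. Conclusion

We have obtained the following results for πR, with arbitrary allocation and deallocation costs.

1. The completeness theorem of [1] fails as stated, and holds after a change to the output rule (Example 4.3 and Theorem 5.9).
2. The static preorder has a labelled characterisation for every interface and all well-typed processes, with no loss of credit (Theorem 5.10).
3. For unmixed interfaces, closure under all contexts at every step can be replaced by one test applied once (Theorem 5.11).
4. This replacement is impossible in general. Among interfaces of unrestricted channels, it is possible exactly for the unmixed ones (Theorem 6.3 and Corollary 6.4).

### Future Work

An interface may be mixed although its unrestricted part is not. Theorems 5.9 and 5.10 characterise both preorders for such an interface, but we have not determined when they coincide. The answer should depend on how often, and in what order, the two kinds of permission can be transmitted. As in [1], our contexts are parallel compositions; contexts that place the tested process under a prefix or a recursion remain to be studied.
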